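# Beyond Universal Optimality: Dijkstra Guided by a Minimum Spanning Tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dijkstra's algorithm with a working-set heap orders vertices by distance in time that is optimal for every graph, under worst-case lengths. We prove that on undirected graphs it can be made optimal for every graph *and every shortest-path tree*.

If the shortest-path tree $T$ has $D(T)$ topological orders, our algorithm takes $O(m+\log D(T))$ time and does $O(m-n+1+\log D(T))$ comparisons. It is deterministic and is not given $T$. Both bounds are tight, even for an algorithm designed for that graph and that tree.

The algorithm lists the vertices in preorder of a minimum spanning tree. We show that neighbors in this list are, on average, close in distance order. We then design a heap that exploits such a list and supports decrease-key in constant amortized time. For directed graphs we obtain partial results.

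## 1 Introduction

The *distance order problem* asks for the vertices of a graph with non-negative real edge lengths, listed by distance from a source $s$. Haeupler, Hladík, Rozhoň, Tarjan, and Tětek [HHRTT] proved that Dijkstra's algorithm with a suitable heap solves it in $O(m+\log D)$ time. Here the graph has $n$ vertices and $m$ edges, and $D$ is the number of distance orders it admits. This bound is *universally optimal*: on no graph can another algorithm do asymptotically better for worst-case lengths.

This paper strengthens that result for undirected graphs. Let $T$ be the shortest-path tree of the instance, and let $D(T)\le D$ be its number of topological orders. We give a deterministic implementation of Dijkstra's algorithm that runs in time
$$O(m+\log D(T)).$$
An extension has the same running time and does $O(m-n+1+\log D(T))$ comparisons. We prove matching lower bounds for every graph $G$ and every spanning tree $T$ of $G$.

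We do not reach this bound for all directed graphs. For them we prove two weaker bounds, each of which is linear on some instances with $\log D=\Theta(n\log n)$.

### 1.1 Beyond the worst case for a graph: tree optimality

Universal optimality compares algorithms on all instances that share a graph. One hard choice of lengths therefore excuses slow behavior on every other choice. We divide these instances further, according to their shortest-path tree, and ask for optimality within each class. We call this property *tree optimality*.

The tree is a great deal of information, since it yields all the distances after $n-1$ additions. Even so, sorting the distances can still take $\log D(T)$ comparisons. Our result says that, up to a constant factor, the whole problem costs no more than reading the graph and doing this last step.

### 1.2 An illustrative example

Consider the *fan*, which consists of a path $v_1,\dots,v_{n-1}$ and a source $s$ adjacent to every $v_i$. It has fewer than $2n$ edges, and $D=(n-1)!$. The guarantee of [HHRTT] is thus $O(n\log n)$, whatever the lengths.

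Now suppose that each edge $sv_i$ with $i>1$ is slightly longer than the path $s,v_1,\dots,v_i$. Then $T$ is a path and $D(T)=1$, so tree optimality demands linear time. Recency of insertion gives the heap no help, because all vertices enter it when $s$ is scanned. Vertex $v_i$ receives its final key only just before it is deleted.

On this instance, however, the minimum spanning tree is the path itself, so it reveals the deletion order in advance. In general the two trees may differ in most of their edges. We show that the minimum spanning tree nevertheless predicts the order about as accurately as the value of $D(T)$ requires.

### 1.3 Roadmap

Section 2 reviews related work, and Section 3 fixes notation. Section 4 describes the algorithm and the *neighbor bound* that its heap must have. Section 5 defines the models, and Section 6 proves the lower bounds.

Section 7 bounds the running time; its main step is a lemma on how often a minimum spanning tree crosses between intervals of the distance order. Section 8 makes the number of comparisons optimal as well. Section 9 treats directed graphs. Section 10 builds the heap, and Section 11 closes with open problems.

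## 2 Related Work

### 2.1 Shortest path algorithms

Dijkstra's algorithm [Dij] takes $O(m+n\log n)$ time with Fibonacci heaps [FT]. Distances alone can be found faster [DMMSY, DMSY], although the bounds known for sparse directed graphs are still at least $n\sqrt{\log n}$ [GZ].

For undirected graphs, Thorup [Tho] and Pettie and Ramachandran [PR05] use a minimum spanning tree to schedule the computation. Gholami and Hajiaghayi [GH] recently obtained $O(m+n\log^{(k)}n)$ time for every fixed $k$, where $\log^{(k)}$ is the $k$-fold logarithm. Running their algorithm and then sorting along the tree takes $O(m+n\log^{(k)}n+\log D(T))$ time. To our knowledge this was the best available bound in terms of $T$. The middle term is small, but it keeps the bound from being optimal, and we remove it. Our method is different: it scans the vertices in exact distance order and uses the spanning tree only to lay out the heap.

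### 2.2 Universal optimality and beyond-worst-case heaps

Later work on [HHRTT] simplified the heap [HRR2], adapted it to pointer machines [HIRR], and strengthened its locality guarantee [HHRT]. The benchmark for distance ordering in this work remains $\log D$.

Rutschmann's unified-bound heap [Rut] has a guarantee close in spirit to our neighbor bound, but it lacks fast decrease-key. Our heap draws on three known ideas: the weighted majority method [LW], counting candidate orders to choose comparisons [Fre], and tabulating decision trees for tiny instances [PR02].

## 3 Shortest Paths and Other Graph Concepts

Except in Section 9, $G$ is a connected simple undirected graph with $n>2$ vertices. Edge $uv$ has length $c(uv)\ge0$, and $d(v)$ is the distance from $s$ to $v$. We write $\nu=m-n+1$. Logarithms have base two.

Spanning trees are rooted at $s$, and a *leaf* is a vertex with no child. A *topological order* of a tree puts each vertex after its parent. A *distance order* of $G$ is a topological order of some spanning tree; this is equivalent to the definition in [HHRTT]. A distance order is *true* if $d$ is non-decreasing along it. The problem is to find a true distance order.

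We represent an order by a bijection $t:V\to\{1,\dots,n\}$. The *span* of a pair $uv$ is $|t(u)-t(v)|$. For a set $A$ of pairs, let
$$\Phi(A)=\sum_{uv\in A}\log|t(u)-t(v)|.$$
We regard a tree as its set of edges, and a list as its set of consecutive pairs.

The bound on $\Phi(T)$ below also follows from the interval lemma of [HRR1]. We give a direct proof.

**Lemma 3.1.** *If $t$ is a topological order of a spanning tree $T$ with $\ell$ leaves, then $\Phi(T)+\ell\log n=O(n+\log D(T))$.*

*Proof.* Let $n_v$ be the number of descendants of $v$, including $v$, and let $S=\sum_v\log(n/n_v)$. The hook formula $D(T)=n!/\prod_v n_v$ [Knu] gives $S\le\log D(T)+2n$. The leaves alone contribute $\ell\log n$ to $S$.

Let $\sigma_v$ be the span of the edge from $v\ne s$ to its parent. Then $\Phi(T)\le\sum_{j\ge0}|\{v:\sigma_v\ge2^j\}|$. For a given $j$, call $v$ *large* if $n_v\ge n/2^{j/2}$. The large vertices form a subtree that contains $s$ and has at most $2^{j/2}$ leaves. The spans along any downward path sum to less than $n$. Hence at most $n/2^{j/2}$ large vertices have $\sigma_v\ge2^j$, and these counts sum to less than $4n$.

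A vertex $v$ fails to be large for at most $1+2\log(n/n_v)$ values of $j$. Thus $\Phi(T)\le2S+5n$. ∎

We use three known results.

* **Working-set heaps** [HHRTT]. There is a heap in which make-heap, find-min, insert, and decrease-key take $O(1)$ amortized time, and a delete-min returning $x$ takes $O(1+\log W(x))$ amortized time. Here $W(x)$ counts the insertions from that of $x$, inclusive, until the deletion of $x$.
* **Sorting a tree** [HHRTT]. A true distance order of a rooted tree $T$ can be found in $O(n+\log D(T))$ time and $O(\log D(T))$ comparisons. This is the bound for Dijkstra with lookahead, applied to $T$.
* **Minimum spanning forests** [KPS; see also NMC, Theorem 6.5]. A minimum spanning forest can be found deterministically in $O(m+n)$ time, using only comparisons of lengths.

The third result is recent. Substituting the randomized algorithm of [KKT] gives all our upper bounds in expectation.

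## 4 Guided Dijkstra

### 4.1 The neighbor bound

A *list heap* is created from a list $x_1,\dots,x_N$ of items with keys. It supports find-min, decrease-key, and delete-min, but no further insertions. Ties between keys are broken by position in the list.

Consider a sequence of operations that contains $K$ decrease-keys and deletes every item. Suppose $x_i$ is removed by delete-min number $t_i$, and put
$$\Phi=\sum_{i<N}\log|t_{i+1}-t_i|.$$
The heap has the *neighbor bound* if creating it and doing the sequence takes $O(N+K+\Phi)$ time, plus $O(1)$ per find-min. Section 10 constructs such a heap.

### 4.2 The algorithm

We replace each length $c(uv)$ by the pair $(c(uv),1)$. Pairs are added componentwise and compared lexicographically. All lengths are now positive, and a shortest path for the new lengths is also shortest for the old ones.

*Guided Dijkstra* has three steps.

1. Compute a minimum spanning tree $M$, and list its vertices in preorder. Call the list $P$.
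2. Create a heap with the neighbor bound from $P$, with key zero for $s$ and $\infty$ for all other vertices.
3. Run Dijkstra's algorithm with this heap. When an edge $uv$ decreases the key of $v$, make $u$ the parent of $v$.

The parents form a shortest-path tree $T$. The deletion order $t$ is a topological order of $T$ and a true distance order. There are at most $m$ decrease-keys, so the running time is $O(m+\Phi(P))$.

## 5 Complexity Models and Tree Optimality

Our algorithms run on a RAM with words of $\Theta(\log n)$ bits. They access lengths only by addition and comparison, each at unit cost.

The lower bounds hold in a stronger model. An algorithm may be designed for a particular $G$ and $T$, and in one step it may determine the sign of any affine function of the lengths. It needs $n$ steps to write its output. It may be randomized, but its output must be correct for all non-negative lengths on $G$.

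Let $\mathcal I(G,T)$ be the set of length assignments for which $T$ is the unique shortest-path tree. An algorithm is *tree optimal*, in time or in comparisons, if for every $G$ and $T$ its worst-case cost on $\mathcal I(G,T)$ is within an absolute constant factor of the best possible. When shortest paths are not unique, our upper bounds hold for the tree that the algorithm returns.

## 6 Lower Bounds for a Fixed Tree

We adapt the counting argument and the dimension argument of [HHRTT] so that the hard instances lie in $\mathcal I(G,T)$.

**Theorem 6.1.** *For every $G$ and every spanning tree $T$, there is a distribution on $\mathcal I(G,T)$ on which every correct algorithm does at least $\max\{\nu,\log D(T)\}$ comparisons in expectation, and hence takes $\Omega(m+\log D(T))$ expected time.*

*Proof.* Choose a topological order $t$ of $T$ uniformly at random. Give each edge of $T$ its span as length, and give every other edge length $n$. Add to each length an independent uniform number from $(0,1/n)$. Then $t(v)-1\le d(v)<t(v)$ for all $v$. So $T$ is the unique shortest-path tree and $t$ is the unique true distance order.

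By fixing the random bits and averaging, we may assume that the algorithm is deterministic. We may also assume that it tests no constant function. Its decision tree is countable, so with probability one no test returns zero. The runs therefore follow a binary tree whose leaves determine $t$, and their expected depth is at least $\log D(T)$.

Now suppose that such a run does fewer than $\nu$ comparisons. Call an edge *long* if its span is at least two. At least $m-(n-1)=\nu$ edges are long. Hence there is a non-zero direction, supported on the long edges, along which all the tested functions are constant. Reversing it if necessary, move the lengths in this direction until some long edge $uv$ first has length zero.

Next, increase all the other lengths slightly, so that they become positive and linearly independent over the rationals while no test changes sign. The algorithm still outputs $t$.

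We have $d(u)=d(v)$, and some vertex $w$ lies strictly between $u$ and $v$ in $t$. Correctness forces $d(w)=d(u)$. By linear independence, shortest paths to $u$ and to $w$ use the same edges, except possibly for $uv$. But the symmetric difference of these paths has odd degree at $w$, and $w\notin\{u,v\}$. This is a contradiction.

Finally, the output takes $n$ steps to write, and $n+\nu>m$. ∎

## 7 Efficiency of Guided Dijkstra

Fix a run of guided Dijkstra, with tree $T$ and order $t$. Let $\ell$ be the number of leaves of $T$. In this section lengths and distances are the positive pairs of Section 4.2.

Suppose the order is partitioned into intervals, which we call *windows*. A pair of vertices is *split* if they lie in different windows. Let $X(A)$ be the number of split pairs in $A$.

**Lemma 7.1.** *For every partition into windows, $X(M)\le4(\ell+X(T))$.*

*Proof.* Let each non-leaf of $T$ select one child. This partitions the vertices into $\ell$ downward paths. Remove the split edges from these paths. At most $\ell+X(T)$ paths remain, and each lies within one window; call them *pieces*. Mark the first two and the last two vertices of each piece.

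Let $uv$ be a split edge of $G$, with $u$ in the earlier window. We claim that each of $u$ and $v$ is joined to a marked vertex by a possibly empty path whose edges are all strictly shorter than $uv$.

Suppose $u$ is unmarked, and let $z$ be the last vertex of its piece. Then $z$ precedes $v$, so
$$d(z)-d(u)\le d(v)-d(u)\le c(uv).$$
The left side is the length of the piece from $u$ to $z$. This path has at least two edges, all positive, so each is strictly shorter than $uv$.

Suppose $v$ is unmarked, and let $a$ be the first vertex of its piece. Then $a$ follows $u$, so $d(v)-d(a)\le c(uv)$, and the same argument applies. This proves the claim.

Now add the edges of $M$ to an empty forest in non-decreasing order of length. Since $M$ is a minimum spanning tree, when $uv$ is about to be added, any two vertices joined in $G$ by edges shorter than $uv$ are already in one component. By the claim, each split edge of $M$ therefore merges two components that both contain marked vertices. The number of such components never increases, and initially it is at most $4(\ell+X(T))$. ∎

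**Lemma 7.2.** $\Phi(P)\le8(\Phi(T)+\ell\log n)+32n$.

*Proof.* The paths in $M$ between consecutive vertices of $P$ use each edge at most twice in total. The path for a split pair contains a split edge. So for every partition,
$$X(P)\le2X(M)\le8(\ell+X(T)).\tag{1}$$

For each $j=0,\dots,\lfloor\log n\rfloor$, choose $r$ uniformly from $\{0,\dots,2^j-1\}$ and put $v$ in window $\lfloor(t(v)+r)/2^j\rfloor$. A pair of span $\sigma$ is split with probability $\min\{1,\sigma/2^j\}$. The sum of these probabilities over $j$ lies between $\log\sigma$ and $\log\sigma+3$. Taking expectations in (1) and summing over $j$ gives
$$\Phi(P)\le8\bigl(\ell(1+\log n)+\Phi(T)+3n\bigr).$$
The lemma follows, since $\ell\le n$. ∎

Lemmas 7.2 and 3.1, together with Theorem 6.1, give the first main result.

**Theorem 7.3.** *On an undirected graph, guided Dijkstra finds a true distance order and a shortest-path tree $T$ in time*
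$$O(m+\Phi(T)+\ell\log n)=O(m+\log D(T)).$$
*Hence it is tree optimal in time.*

The first expression can be much smaller than the second. For example, it is $O(m)$ if $T$ consists of about $n/\log n$ equally long paths from $s$ that are scanned one after another.

## 8 Guided Dijkstra with Chain Contraction

Guided Dijkstra does $O(m+\log D(T))$ comparisons. This exceeds the lower bound when $\nu+\log D(T)$ is much smaller than $n$. In that case most vertices have degree two, and we can bypass them.

### 8.1 The algorithm

If $G$ is a tree, we sort it as in Section 3 and stop. So assume $\nu\ge1$.

Let $B$ consist of $s$ and all vertices whose degree is not two. The edges of $G$ are partitioned into *chains*: paths, possibly closed, whose ends are in $B$ and whose interior vertices are not. There are $|B|-1+\nu$ chains.

1. Form a graph on $B$ with one edge per chain, whose length is that of the chain. Discard loops, and keep a shortest edge from each set of parallel edges.
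2. Run guided Dijkstra on this graph. It returns the distances of the vertices of $B$ and a shortest-path tree $T_B$. Put the chains of $T_B$ into $T$.
3. Treat each of the other $\nu$ chains $x_0,\dots,x_{r+1}$ as follows. Let $\alpha_i$ be $d(x_0)$ plus the length of the chain from $x_0$ to $x_i$. Let $\beta_i$ be $d(x_{r+1})$ plus the length of the chain from $x_i$ to $x_{r+1}$. The interior vertices with $\alpha_i\le\beta_i$ form a prefix $x_1,\dots,x_p$. Find $p$ by testing vertices alternately from the two ends. Attach this prefix to $x_0$, and attach the other $q=r-p$ vertices to $x_{r+1}$, along the chain.
4. Sort the tree $T$ as in Section 3.

### 8.2 Correctness and efficiency

Step 1 preserves distances between vertices of $B$. In step 3 we have $d(x_i)=\min\{\alpha_i,\beta_i\}$. So $T$ is a shortest-path tree of $G$, and step 4 returns a true distance order.

**Lemma 8.1.** *Steps 1–3 do $O(\nu+\log D(T))$ comparisons.*

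*Proof.* Let $T$ have $\ell$ leaves. Then $D(T)\ge\ell!\ge2^{\ell-1}$. Every vertex of degree one other than $s$ is a leaf of $T$. Since $\sum_v(\deg v-2)=2\nu-2$, at most $2\nu+\ell-1$ vertices have degree three or more. Hence $|B|\le2\nu+2\ell$, and there are $O(\nu+\log D(T))$ chains. This bounds the comparisons in step 1.

Every topological order of $T_B$ extends to one of $T$, so $D(T_B)\le D(T)$. Theorem 7.3 now bounds the time, and hence the comparisons, in step 2.

Step 3 does at most $2\min\{p,q\}+2$ comparisons on a chain, and it attaches two pendant paths with $p$ and $q$ vertices. Form an order that begins with the vertices placed in step 2 and then takes the $\nu$ chains in turn. For each chain, any of the $\binom{p+q}{p}\ge2^{\min\{p,q\}}$ interleavings of its two paths is topological. Hence $\sum\min\{p,q\}\le\log D(T)$, where the sum is over these chains. ∎

Finding the chains, grouping parallel edges by bucket sort, and computing all the sums take $O(m)$ time and no comparisons. With Theorem 6.1 we obtain the second main result.

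**Theorem 8.2.** *On an undirected graph, guided Dijkstra with chain contraction finds a true distance order and a shortest-path tree $T$ in $O(m+\log D(T))$ time and $O(m-n+1+\log D(T))$ comparisons. Hence it is tree optimal in both time and comparisons.*

Since $D(T)\le D$, this implies both bounds of [HHRTT] for undirected graphs.

## 9 Directed Graphs

In this section $G$ is directed and every vertex is reachable from $s$. We again use the positive pair lengths. Either algorithm below can be interleaved with that of [HHRTT], which gives the smaller of the two running times up to a constant factor.

### 9.1 Few one-way arcs in the tree

Call an arc *two-way* if its reverse is an arc of the same length, and *one-way* otherwise.

**Theorem 9.1.** *A true distance order and a shortest-path tree $T$ can be found in $O(m+\log D(T)+h\log n)$ time, where $h$ is the number of one-way arcs in $T$.*

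*Proof.* Let $M$ be a minimum spanning forest of the undirected graph formed by the two-way arcs. It has at most $h+1$ components. Run guided Dijkstra with the concatenation $P$ of their preorders.

In the proof of Lemma 7.1, also remove the one-way arcs when forming pieces. This gives $X(M)\le4(\ell+h+X(T))$, and so $X(P)\le8(\ell+h+X(T))+h$. The rest of the analysis is unchanged. ∎

One-way arcs outside $T$ cost only constant time each.

### 9.2 Few leaves

**Theorem 9.2.** *If the maximum out-degree is $\Delta$, a true distance order and a shortest-path tree $T$ can be found in $O(m+n\log(\ell\Delta))$ time, where $\ell$ is the number of leaves of $T$.*

*Proof.* Give an arc $uv$ leaving a scanned vertex the key $d(u)+c(uv)$, with ties broken by arc number. A *true step* adds to the current tree the arc of least key from a scanned to an unscanned vertex. Call the leaves of the current tree *tips*. A step is *branching* if its arc leaves a vertex that is not a tip. Each branching step adds a tip, and other steps leave the number of tips unchanged.

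We keep a parameter $L$, initially $\max\{2,\Delta\}$. Whenever there are more than $L$ tips between rounds, we square $L$ and begin a new *phase*. Thus $L\le\max\{2,\Delta,\ell^2\}$. Once $L^4>n$, we finish with one Fibonacci heap in $O(m+n\log L)$ time.

Otherwise let $R=\lceil n/L^2\rceil\ge L^2$. At the start of a phase, divide the unscanned vertices into at most $R$ groups of at most $L^2$ vertices. Store each group in a Fibonacci heap, keyed by the best arc from a scanned vertex. The overall minimum can then be found in $O(R)$ time. The phase consists of *rounds*, each with three parts.

*Trial.* Tentatively extend the tree by running Dijkstra's algorithm on a separate Fibonacci heap. Initially, and after every $L^2$ steps, rebuild this heap from the arcs that leave the present tips. Stop after $R$ steps, or when the heap is empty, or when there are more than $L$ tips.

The heap has $O(L^3)$ items, and a rebuild takes $O(L^2)$ time. Every arc from a present tip to a vertex outside the tentative tree is taken into account at every step. Let the trial add vertices $v_1,\dots,v_j$ by arcs with keys $\kappa_1,\dots,\kappa_j$. These keys increase, because lengths are positive and a rebuild only discards arcs. If $j=0$, skip the check.

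*Check.* Consider the arcs from a scanned or trial vertex to an unscanned vertex $y$, where trial vertices count as unscanned and use their trial distances. Such an arc is *bad* if $y=v_i$ and its key is below $\kappa_i$, or if $y$ is not a trial vertex and its key is below $\kappa_j$. Let $\kappa$ be the least key of a bad arc, or $\infty$ if there is none.

To compute $\kappa$, examine the arcs leaving the trial vertices and the group keys of the trial vertices. Then delete the trial vertices from their groups and find the overall minimum. Accept the steps with $\kappa_i<\kappa$.

*Commit.* Reinsert the rejected vertices, and scan the accepted ones. Then do one true step, if a vertex remains.

The accepted steps are true steps. For if step $i$ is the first that is not, then the true arc at that step is bad and has key below $\kappa_i$, so step $i$ is rejected.

Suppose next that step $i$ is the first rejected step. The bad arc of key $\kappa<\kappa_i$ cannot leave any of $v_i,\dots,v_j$, since such arcs have keys above $\kappa_i$. It cannot enter any of $v_1,\dots,v_{i-1}$, since it is bad. So it is available at step $i$, and the true arc at that step has key below $\kappa_i$. The trial did not consider this true arc, so the step is branching. The next true step is also branching if the trial is fully accepted and ends with an empty heap.

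It follows that every round of a phase but the last either accepts $R$ vertices or ends with a branching step. At most $L$ rounds of a phase end with a branching step, and only these reject any vertices. So a phase has $O(L^2)$ rounds and at most $LR$ rejections.

A round costs $O(R)$, plus $O(\log L+\operatorname{outdeg}v)$ for each vertex $v$ that is tried or scanned. A rejection therefore costs $O(L)$. The rejections and the $O(R)$ terms total $O(L^2R)=O(n)$ per phase. For the final value of $L$, there are $O(\log L)$ phases, and all remaining work takes $O(m+n\log L)$ time. ∎

The term $n\log\ell$ cannot be improved in general. A tree of $\ell$ equally long paths from $s$ has $\log D(T)=\Theta(n\log\ell)$.

## 10 A Heap with the Neighbor Bound

### 10.1 High-level description

Let $b=\lceil(\log N)^{1/3}\rceil$. Cut the list into *blocks* of $b$ consecutive items, and cut the sequence of blocks into *groups* of $b^2$ consecutive blocks. The last block and the last group may be smaller.

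A working-set heap combines the blocks of each group, and another one combines the groups. Within a block we use a heap that does few comparisons but a large amount of other computation. Blocks are small enough that this computation can be tabulated in advance.

### 10.2 Combining heaps

**Lemma 10.1.** *Let $t_1,\dots,t_r$ be distinct numbers. The product of the gaps between consecutive numbers in sorted order is at most $\prod_{i<r}|t_{i+1}-t_i|$.*

*Proof.* Insert the numbers in the given order. A new maximum or minimum multiplies the product by its distance to the nearest earlier number. A number that divides a gap into parts $g$ and $g'$ multiplies the product by $gg'/(g+g')\le\min\{g,g'\}$. In both cases, the factor for $t_{i+1}$ is at most $|t_{i+1}-t_i|$. ∎

**Lemma 10.2.** *Suppose a list of $N$ items is cut into $q$ consecutive sublists, each stored in a list heap. These heaps can be combined into a list heap for the whole list. Each update is passed to one sublist heap, with $O(1)$ additional find-mins, and the extra time is $O(N+K+\Phi+q\log N)$.*

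*Proof.* Keep a working-set heap with one entry for each non-empty sublist, keyed by the minimum of that sublist.

For a decrease-key, update the sublist, and decrease the key of its entry if its minimum has fallen. For a delete-min, remove the least entry and delete the minimum of its sublist. If the sublist is still non-empty, insert a new entry for it.

There are $N$ insertions in all, so each of the $q$ initial entries costs $O(1+\log N)$ to delete. An entry inserted during delete-min number $t$ and removed during delete-min number $t'$ has $W\le t'-t$. Here $t$ and $t'$ are consecutive deletion times of its sublist. Applying Lemma 10.1 to each sublist shows that the values $\log(t'-t)$ sum to at most $\Phi$. ∎

A sublist heap numbers only its own delete-mins, which can only reduce differences between deletion times. So the values of $\Phi$ for the sublists sum to at most the value for the whole list.

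### 10.3 A heap for one block

The block heap maintains a weight for each of the $b!$ possible deletion orders $\tau$. Initially
$$w(\tau)=\prod_{i<b}\bigl(\tau(x_{i+1})-\tau(x_i)\bigr)^{-2}.$$
Summing over the first position and the successive differences shows that the total weight is at most $b(\pi^2/3)^{b-1}\le8^b$.

Write $y\prec x$ if the orders with $\tau(y)<\tau(x)$ currently hold at least half of the total weight. For distinct items, at least one of $y\prec x$ and $x\prec y$ holds.

The items form heap-ordered trees. The roots are kept in a list $z_1,\dots,z_k$ sorted by key, so $z_1$ is the minimum. A *link* makes a root $y$ a child of a root $x$ of smaller key. The link *contradicts* the orders with $\tau(y)<\tau(x)$, and when we do the link we halve their weights.

The procedure $\mathit{place}(y)$ adds a tree with root $y$ to the heap. Let $i$ be the largest index with $z_i\prec y$, or $0$ if there is none. Apply the first case that holds.

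1. If $i\ge1$ and $y$ has smaller key than $z_i$, remove $z_i$ from the list and link it under $y$. Then start the procedure again with $y$.
2. If $i<k$ and $z_{i+1}$ has smaller key than $y$, link $y$ under $z_{i+1}$.
3. Otherwise insert $y$ into the list after position $i$.

To create the heap, place every item. To do a delete-min, remove $z_1$ and place each of its children. To do a decrease-key on $y$, detach $y$ with its subtree from its parent or from the root list, change its key, and place it. These operations preserve heap order and keep the root list sorted.

**Lemma 10.3.** *The block heap does $O(b+K+\Phi)$ comparisons.*

*Proof.* Let $\Lambda$ be the number of links. We link $y$ under $x$ only when $y\prec x$: in case 1 by the choice of $i$, and in case 2 by its maximality. So each link multiplies the total weight by at most $3/4$.

Let $\tau^*$ be the actual deletion order, whose initial weight is $2^{-2\Phi}$. A link ends only when the parent is deleted or the child has its key decreased. Only roots are deleted. Hence every link that contradicts $\tau^*$ is ended by a decrease-key. Each decrease-key ends at most one link, so at most $K$ links contradict $\tau^*$. Comparing the final weight of $\tau^*$ with the total weight gives
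$$2^{-2\Phi-K}\le8^b(3/4)^\Lambda .$$
Thus $\Lambda=O(b+K+\Phi)$.

There are at most $b+K+\Lambda$ calls to $\mathit{place}$, because each child placed during a delete-min ends a link. Each pass through the procedure does at most two comparisons, and it either does a link or ends the call. ∎

### 10.4 Tabulating the block heap

**Lemma 10.4.** *After $O(N)$ time of shared preprocessing, each full block can be maintained in $O(b+K+\Phi)$ time, where $K$ and $\Phi$ refer to that block. A find-min takes $O(1)$ time.*

*Proof.* First suppose $K\le b^2$. Since $\Phi\le b\log b$, Lemma 10.3 shows that the block does $O(b^2)$ comparisons.

Record the history of a block as a word whose letters are "delete-min", "decrease-key on item $i$", and the two outcomes of a comparison. This word has length $O(b^2)$ and uses an alphabet of size $b+3$. It determines the trees, the weights, and the next action of the block heap.

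Build a trie of all words up to this length bound. For each word, simulate the block heap, discarding the word if it is not a legal history. Store the next comparison to be done or, if no operation is in progress, the current minimum item.

The weights are rationals with $b^{O(1)}$ bits, so one simulation takes $b!\,b^{O(1)}$ time. The whole trie takes $2^{O(b^2\log b)}$ time to build. This is $O(N)$, since $b^2\log b=o(\log N)$.

A block now stores only its keys, a flag for each deleted item, and a pointer into the trie. Each operation and each comparison takes $O(1)$ time.

If a block receives more than $b^2$ decrease-keys, it switches to a naive method. It keeps a pointer to its minimum, updates the pointer on a decrease-key, and scans all its items on a delete-min. The scans take $O(b^2)$ time in total, which we charge to the first $b^2$ decrease-keys. ∎

**Theorem 10.5.** *There is a deterministic list heap with the neighbor bound.*

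*Proof.* Use Lemma 10.4 for the full blocks. A short last block uses the naive method, at an extra cost of $O(b^2)=O(N)$.

Apply Lemma 10.2 to each group. The terms $q\log N$ of that lemma sum to $O((N/b+1)\log b)=O(N)$. Apply the lemma once more to combine the groups. This time the term is $O((N/b^3+1)\log N)=O(N)$. At each of the three levels, the other terms sum to $O(N+K+\Phi)$. ∎

## 11 Remarks

For undirected graphs, Theorems 6.1 and 8.2 determine the time and comparison complexity of distance ordering, up to constant factors, for every graph and every shortest-path tree. The table in Section 10.4 makes this a theoretical result. A neighbor-bound heap without tables would be of interest.

The main question we leave open is whether $O(m+\log D(T))$ time is possible on all directed graphs. Lemma 7.1 uses the fact that an edge is at least as long as the difference between the distances of its ends. An arc that leads back toward the source need not have this property.

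We also have not shown that undirected distances can always be computed in linear time. Theorem 7.3 gives linear time only when $\Phi(T)+\ell\log n=O(m)$, which holds in particular when $\log D(T)=O(m)$.
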